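\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{leme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\uS}{\underline{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Affine pavings and connected components of\\ orthosymplectic Springer fibers}
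\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We pave by affine spaces the Springer fibers attached to any parabolic subalgebra of $\osp(m,2n)$ and any odd nilpotent element, and we give a combinatorial formula for their Betti numbers. For every Borel subalgebra, we prove that the number of connected components of a nonempty fiber is an explicit power of $2$, which can be arbitrarily large. For the resolution of the odd nilcone, all fibers are connected and simply connected, apart from those over one orbit of $\osp(2n+1,2n)$.
\end{abstract}

\section*{Introduction}

The odd nilpotent cone $\cN_1$ of the complex Lie superalgebra $\osp(m,2n)$ has a resolution $\pi$ of Springer type, built by Gruson and Leidwanger \cite{GL} for $m=2n,2n+1$ and by Motorin \cite{Mo} for the other values of $m$. For $m=2n+1$, Leidwanger and Perrin \cite{LP} proved that $\pi^{-1}(X)$ is connected exactly when $X$ lies outside the orbit $\cO_1$ of codimension $1$. Here we compute all the Betti numbers of the fibers, for all $m$ and $n$ and for all parabolic subalgebras. Given a type $\bd$ of isotropic flags, let $B_X(\bd)$ be the variety of flags of type $\bd$ such that $X$ lies in the nilradical of their stabilizer (see Section \ref{flags}).

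\begin{theo}\label{A}
For all $m$, $n$, $\bd$ and $X\in\cN_1$, the variety $B_X(\bd)$ has an affine paving. Its cells are indexed by the weighted slicings $\uS$ of type $\bd$ of the diagram of $X$, and their dimensions $d(\uS)$ are given by formula \eqref{dim}. Every connected component of $B_X(\bd)$ is simply connected, the integral cohomology is torsion free and vanishes in odd degrees, and
$$\sum_i \operatorname{rk}H^{2i}(B_X(\bd),\Z)\,q^i=\sum_{\uS}q^{d(\uS)}.$$
\end{theo}

When the flags grow by one dimension at a time, the type is a word $w$ in the letters $0$ and $1$. This covers all Borel subalgebras and all the resolutions above. In this case the number of connected components can be read from a single slicing (see Definition \ref{special}).

\begin{theo}\label{B}
For all $m$, $n$, every word $w$ and every $X\in\cN_1$, the variety $B_X(w)$ is nonempty if and only if the special slicing of the diagram of $X$ along $w$ is complete. It then has exactly $2^N$ connected components, where $N$ is the number of splitting forks of this slicing.
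\end{theo}

The integer $N$ is unbounded (Example \ref{unbounded}). For the resolutions, on the other hand, the exception found in \cite{LP} is the only one.

\begin{theo}\label{C}
Let $m,n\geq1$ and $X\in\cN_1$. The fiber $\pi^{-1}(X)$ is connected and simply connected, unless $m=2n+1$ and $X\in\cO_1$. In particular the normalization map of $\cN_1$ is bijective if and only if $m\neq 2n+1$.
\end{theo}

The proof of Theorem \ref{A} adapts the method of De Concini, Lusztig and Procesi \cite{DLP} for classical Lie algebras, which Fresse \cite{Fr} extended to partial flags. In the absence of a bilinear form, pavings for nilpotent representations of cyclic quivers are due to Sauter \cite{Sa} and to Eberhardt and Stroppel \cite{ES}. The odd part of $\osp(m,2n)$ is also a piece of a $\Z/4$-grading of $\mathfrak{gl}_{m+2n}$, and for such gradings Lusztig and Yun \cite{LY} prove odd vanishing results with coefficients in a field of characteristic zero. Slicings of orthosymplectic diagrams, and the idea of moving a flag towards the most special one, come from \cite{LP}. The main additional tool for Theorem \ref{B} is a family of locally constant functions on the fibers, defined by orienting certain quadratic spaces attached to $X$.

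Theorem \ref{A} gives the dimension of each fiber and the number of its irreducible components of top dimension. We do not determine the irreducible components of smaller dimension.

\section{Paving of the fiber}

\subsection{Flags and diagrams}\label{flags}

Let $V=V_0\oplus V_1$ have dimension $(m,2n)$. It carries a nondegenerate form $B$, symmetric on $V_0$, alternating on $V_1$, with $V_0\perp V_1$. We write $|v|$ for the parity of $v$; parities and congruences are taken modulo $2$. Let $G={\rm O}(V_0)\times{\rm Sp}(V_1)$, with Lie algebra $\g_0$. Let $\g_1$ be the space of odd endomorphisms $X$ such that $B(Xv,v')=-(-1)^{|v|}B(v,Xv')$, and $\cN_1$ the set of its nilpotent elements.

A \emph{type} is a sequence $\bd=(d_1,\dots,d_s)$ in $\mathbb{N}^2$. Let $\cF$ be the variety of flags $0=F_0\subset F_1\subset\dots\subset F_s$ of isotropic $\Z/2$-graded subspaces with $\dim F_i/F_{i-1}=d_i$. For $F\in\cF$, let $\p_F$ be its stabilizer in $\g_0$, and put
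$$\n_F=\{X\in\g_1 : XF_i\subset F_{i-1}\text{ for }1\le i\le s,\ XF_s^\perp\subset F_s\},\qquad B_X(\bd)=\{F\in\cF: X\in\n_F\}.$$
If each $d_i$ is $(1,0)$ or $(0,1)$, we record $\bd$ as the \emph{word} formed by the parities of the $F_i/F_{i-1}$. Borel subalgebras correspond to words of maximal length. When $m>0$ and $F_s\cap V_0$ has dimension $m/2$, the variety $\cF$ has two connected components, and we keep both.

We use the classification of Kraft and Procesi \cite{KP}. For $X\in\cN_1$, the space $V$ has a basis of homogeneous vectors, called \emph{boxes}, arranged in \emph{lines}. A line runs from its \emph{head} to its \emph{foot}. The map $X$ sends each box to a nonzero multiple of the next one and kills the foot. The parity of a line is that of its foot. There is an involution $b\mapsto b^*$ on boxes, reversing the order in the lines, such that $B(b,b')\ne0$ if and only if $b'=b^*$. The resulting \emph{diagram} $D$ determines the $G$-orbit of $X$, and it is an orthogonal sum of the following diagrams:
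\begin{itemize}
\item $I_c$ $(c\ge0)$: one self-dual line of length $2c+1$ and parity $c$;
\item $J_c$ $(c\ge0)$: two dual lines of length $2c+1$ and parity $c+1$;
\item $H_c$ $(c\ge1)$: two dual lines of length $2c$, one of each parity.
\end{itemize}
We set $H_0=0$. In $2I_c$, replacing corresponding boxes $b,b'$ by $b\pm\sqrt{-1}\,b'$ turns the two self-dual lines into a dual pair. We call this \emph{pairing} them.

For an isotropic graded subspace $L\subset\ker X$, let $X_L$ be the endomorphism induced on $L^\perp/L$. The fiber over $L$ of the map $F\mapsto F_1$ on $B_X(\bd)$ is $B_{X_L}(d_2,\dots,d_s)$. A set $S$ of feet spans an isotropic subspace $L$ if and only if $S\cap S^*=\emptyset$. The diagram of $X_L$ is then obtained by deleting $S\cup S^*$.

\subsection{Weighted slicings}

A \emph{weighting} is a function $\mu$ from the boxes to $\mathbb{Q}$ which increases by $1$ from each box to the next and satisfies $\mu(b^*)=-\mu(b)$. A line is \emph{centered} if its weights add up to $0$. It is \emph{shifted} if the class of its weights modulo $\frac12\Z$ is nonzero and is shared by no other line. All lines below will be centered or shifted.

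A weighted diagram is \emph{separated} if its centered lines are self-dual and have distinct lengths. If it is not, we \emph{perturb} it: take a dual pair of centered lines, after pairing two self-dual lines if necessary, and add $\eta$ to the weights of one line and $-\eta$ to those of the other. At the $j$-th perturbation of the whole process we take $\eta=8^{-j}$. The choices made in a perturbation are arbitrary, and we fix them once and for all.

\begin{defi}
A \emph{weighted slicing} $\uS=(S_1,\dots,S_s)$ of type $\bd$ of $D$ is obtained as follows. Start with all lines centered. For $i=1,\dots,s$, perturb the current diagram until it is separated, choose a set $S_i$ of feet with $S_i\cap S_i^*=\emptyset$ spanning a space of dimension $d_i$, and delete $S_i\cup S_i^*$. We require all lines of the final diagram to have length $1$.
\end{defi}

Suppose that $S\cup S^*$ is deleted, that $D'$ is the set of remaining boxes, and that $\mu$ is the current weighting. Put
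\begin{align*}
e(S)={}&\#\{(b,b')\in S\times D' : |b|=|b'|,\ \mu(b')>\mu(b)\}\\
&-\#\{(b,b')\in S\times (S\cup D') : |b|\ne|b'|,\ \mu(b')>\mu(b)+1\}\\
&+\#\{\{b,b'\}\subset S : |b|=|b'|,\ \mu(b)+\mu(b')<0\}\\
&-\#\{\{b,b'\}\subset S : |b|\ne|b'|,\ \mu(b)+\mu(b')<-1\},
\end{align*}
where $b=b'$ is allowed in the third term only for odd boxes. Let $e_\infty$ be the number of pairs $(b,b')$ of boxes of the final diagram with $b$ even, $b'$ odd and $\mu(b')>\mu(b)+1$. We define
\begin{equation}\label{dim}
d(\uS)=e(S_1)+\dots+e(S_s)-e_\infty .
\end{equation}

\begin{exem}
Take $D=I_2+H_1$ in $\osp(5,4)$ and the word $0101$. After one perturbation the feet have weights $2$, $\frac58$ (both even) and $\frac38$ (odd). There are six weighted slicings, listed here by the weights of the deleted feet:
$$(2,1,\tfrac58,\tfrac38),\ \ (2,1,\tfrac58,-\tfrac38),\ \ (2,\tfrac38,\tfrac58,1),\ \ (2,\tfrac38,-\tfrac58,1),\ \ (\tfrac58,\tfrac38,2,1),\ \ (\tfrac58,-\tfrac38,2,1).$$
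Their dimensions are $0,1,1,1,1,2$, giving $1+4q+q^2$. This agrees with \cite{LP}, where this fiber is described as a projective line meeting in one point the blow-up of $\PP^2$ in two points.
\end{exem}

\subsection{Cells in the fiber}

An \emph{affine paving} is a finite partition into locally closed subsets isomorphic to affine spaces, ordered so that every initial union is closed.

Consider a one-parameter subgroup of $G$. An \emph{attracting set} of $\cF$ is the set of flags whose limit as $t\to0$ lies in a given connected component of the fixed locus. The attracting sets are the orbits of the associated parabolic subgroup of $G^\circ$. In particular they can be ordered so that every initial union is closed.

\begin{leme}\label{BB}
Let $Y\subset\cF$ be a closed $\C^*$-stable subvariety whose intersections with the attracting sets are smooth. Given an affine paving of $Y^{\C^*}$, the sets $C^+=\{y\in Y:\lim_{t\to 0}ty\in C\}$, where $C$ runs over its cells, form an affine paving of $Y$. Moreover $\dim C^+-\dim C$ is the number of positive weights in the tangent space, at a point of $C$, of the smooth intersection containing $C$.
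\end{leme}

\begin{proof}
By the theorem of Bia{\l}ynicki-Birula \cite{BB}, on each smooth intersection the limit map is a locally trivial equivariant fibration in affine spaces, with the stated fiber dimension. So $\C[C^+]$ is a positively graded $\C[C]$-algebra which is locally a polynomial algebra. Its module of indecomposables is projective in each degree, hence free by the Quillen--Suslin theorem. Lifting a homogeneous basis shows that $\C[C^+]$ is a polynomial algebra over $\C[C]$. We order the $C^+$ first by attracting sets and then by the order of the $C$.
\end{proof}

A weighting $\mu$ grades $V$, $\g_0$ and $\g_1$; we write degrees as superscripts, so that $X\in\g_1^1$. A positive multiple of $\mu$ defines a one-parameter subgroup of $G$, which rescales $X$ and so preserves $B_X(\bd)$. Its fixed locus $Z(\mu)$ consists of the $\mu$-graded flags in $B_X(\bd)$. On $Z(\mu)$ we have the locally constant function
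$$\ind_\mu(F)=\dim(\g_0/\p_F)^{>0}-\dim(\g_1/\n_F)^{>1}.$$

\begin{leme}\label{onto}
If each line is centered or shifted, then $[\g_0^0,X]=\g_1^1$. If all lines are centered, then $[\g_0^a,X]=\g_1^{a+1}$ for all $a\ge0$.
\end{leme}

\begin{proof}
We first check the same statements in $\mathfrak{gl}(V)$. If all lines are centered, $2\mu$ is the grading of an $\mathfrak{sl}_2$-triple containing $X$, and the claim is standard. In general, an endomorphism of degree $1$ preserves each shifted line and the sum of the centered lines. On a single line it is the bracket of $X$ with a diagonal matrix.

Now write $Y\in\g_1^{a+1}$ as $[A,X]$ with $A$ of degree $a$. We may take $A$ even, and write $A=A'+A''$ with $A'\in\g_0$ and $A''$ self-adjoint. Then $[A'',X]$ satisfies the equation of $\g_1$ with the opposite sign. It also equals $Y-[A',X]\in\g_1$, so it is zero.
\end{proof}

\begin{prop}\label{fixed}
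Let $\mu$ be a weighting reached in the slicing process. Then $Z(\mu)$ has an affine paving indexed by the ways $\uS$ of finishing the process, and the cell $C$ of $\uS$ satisfies $\dim C+\ind_\mu(C)=d(\uS)$.
\end{prop}

\begin{proof}
We use induction on $s$, then on the number of perturbations needed to separate the diagram. If $s=0$, then $Z(\mu)$ is a point if $X=0$ and is empty otherwise. In the first case $\ind_\mu=-\dim\g_1^{>1}=-e_\infty$. Let $s\geq1$.

Suppose that the diagram is not separated, and let $\mu+\eta\nu$ be its perturbation. In the smooth variety of $\mu$-graded flags, $Z(\mu)$ is the zero locus of the section defined by $X$ of the vector bundle with fibers $(\g_1/\n_F)^1$. By Lemma \ref{onto} the differential
$$(\g_0/\p_F)^0\longrightarrow(\g_1/\n_F)^1$$
of this section is onto. So $Z(\mu)$ is smooth and projective, and its tangent space is the kernel of this map. The one-parameter subgroup defined by $\nu$ centralizes $X$ and acts on $Z(\mu)$. By the choice of $\eta$, on $V$ and on $\g_0\oplus\g_1$ the $(\mu+\eta\nu)$-degree orders the pairs ($\mu$-degree, $\nu$-degree) lexicographically, and compares them with $(0,0)$ and $(1,0)$ in the same way. Hence the fixed locus is $Z(\mu+\eta\nu)$, and the number of positive tangent weights is $\ind_{\mu+\eta\nu}-\ind_\mu$. Lemma \ref{BB} and the induction hypothesis give the result.

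Suppose that the diagram is separated. Then the feet have distinct weights. So for $F\in Z(\mu)$ the space $L=F_1\subset\ker X$ is spanned by a set $S$ of feet, with $S\cap S^*=\emptyset$. Thus $Z(\mu)$ is the disjoint union, over the possible $S$, of the open and closed subvarieties $Z(\mu')$ attached to $X_L$ on $V'=L^\perp/L$. With primes referring to $V'$, we have isomorphisms of graded spaces
\begin{align*}
\g_0/\p_F&\simeq\g_0'/\p_{F'}\oplus\Hom_{\rm even}(L,V')\oplus\Lambda^2L_0^\vee\oplus {\rm Sym}^2L_1^\vee,\\
\g_1/\n_F&\simeq\g_1'/\n_{F'}\oplus\Hom_{\rm odd}(L,L\oplus V')\oplus (L_0^\vee\otimes L_1^\vee).
\end{align*}
They show that $\ind_\mu(F)=\ind_{\mu'}(F')+e(S)$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mu$ be the centered weighting. An attracting set of $\cF$ is an orbit of the group with Lie algebra $\g_0^{\ge0}$. On it, $B_X(\bd)$ is the zero locus of the section defined by $X$ of the homogeneous bundle with fibers $\g_1^{\ge1}/(\g_1^{\ge1}\cap\n_F)$. By Lemma \ref{onto} this section is transverse to the zero section. So the intersection is smooth, and at $F\in Z(\mu)$ its tangent space is the kernel of the surjection $(\g_0/\p_F)^{\ge0}\to(\g_1/\n_F)^{\ge1}$. This kernel has $\ind_\mu(F)$ positive weights. Lemma \ref{BB} and Proposition \ref{fixed} now give the paving and the dimensions of its cells.

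Let $Y'\subset Y$ be consecutive initial unions of cells, with $Y\setminus Y'\simeq\C^d$. The function $f(z)=(1+\|z\|^2)^{-1}$, extended by $0$ on $Y'$, is continuous and semialgebraic on the compact set $Y$. For small $\delta>0$, the inclusion $Y'\subset\{f\le\delta\}$ is therefore a homotopy equivalence (see \cite{Du}). The space $Y$ is obtained from $\{f\le\delta\}$ by attaching a ball of real dimension $2d$. So $B_X(\bd)$ has the homotopy type of a CW complex with one cell of dimension $2d(\uS)$ for each $\uS$. The remaining assertions follow.
\end{proof}

\section{Connected components of the fibers}

In this section $w=\eps w'$ is a word with first letter $\eps$, and $p:B_X(w)\to\PP(\ker X\cap V_\eps)$ is the map $F\mapsto F_1$. Its fiber over an isotropic point $x$ is $B_{X_x}(w')$.

\subsection{The special slicing}

Deleting a foot of parity $\eps$ and its dual box, possibly after pairing, performs one of the following \emph{moves} on a summand of the diagram (compare \cite{LP}):
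$$\begin{array}{llllll}
\text{(a)}& I_c\to I_{c-1}&(c\equiv\eps,\ c\ge1),\qquad&
\text{(d)}& H_c\to 2I_{c-1}&(c\equiv\eps,\ c\ge1),\\
\text{(b)}& 2I_c\to H_c&(c\equiv\eps),&
\text{(e)}& H_c\to J_{c-1}&(c\not\equiv\eps,\ c\ge1).\\
\text{(c)}& J_c\to H_c&(c\not\equiv\eps),
\end{array}$$

\begin{defi}\label{special}
The \emph{special move} $D\to D'$ of parity $\eps$ is the move applied to the longest lines of parity $\eps$, with (b) preferred to (a). It is undefined if there is no line of parity $\eps$, or if the only one is $I_0$.

The \emph{special slicing} of $D$ along $w$ performs the special moves whose parities are the successive letters of $w$. It is \emph{complete} if all these moves are defined and the final diagram has only lines of length $1$.

A \emph{fork} is a special move $2I_c\to H_c$ in a diagram containing exactly two copies of $I_c$. If $c\ge1$, its \emph{alternative} is the diagram obtained by applying (a) instead. A fork in a complete special slicing is \emph{splitting} if $c=0$, or if the special slicing of its alternative along the remaining letters is not complete.
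\end{defi}

If the special move is undefined, $\ker X\cap V_\eps$ has no isotropic line and $B_X(w)$ is empty. Otherwise let $M$ be the span of the feet of the longest lines of parity $\eps$. By mixing the isomorphic summands that contain these lines, we get a subgroup of the centralizer of $X$ acting on $M$ as ${\rm O}(M)$ in cases (a) and (b), as ${\rm Sp}(M)$ in case (c), and as ${\rm GL}(M)$ in cases (d) and (e). Let $\Sigma\subset\PP(M)$ be the invariant quadric in case (b), and $\PP(M)$ itself in the other cases. For $x\in\Sigma$, the diagram of $X_x$ is $D'$. At a fork, $\Sigma$ consists of two points $x_\pm$; if $c\ge1$, the other points of $\PP(M)$ give the alternative.

\begin{leme}\label{meet}
If the special move is not a fork, every connected component of $B_X(w)$ meets $p^{-1}(x)$ for each $x\in\Sigma$. At a fork, every connected component meets $p^{-1}(x_+)\cup p^{-1}(x_-)$.
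\end{leme}

\begin{proof}
The image $K$ of a connected component is closed and stable under the identity component of the centralizer of $X$. We show that $K$ meets $\PP(M)$.

Let $[v]\in K$ with $v\notin M$. Then $v$ involves the foot of a line $\ell'$ of parity $\eps$ which is shorter than a longest line $\ell$ of that parity. Let $f$ be an even endomorphism commuting with $X$ which embeds $\ell'$ in $\ell$ and is zero on the other lines. Its adjoint $f^\dagger$ commutes with $X$, maps $\ell^*$ to the shorter line $\ell'^*$ and is zero on the other lines. Hence $f^\dagger$ kills $\ker X$. The element $A=f-f^\dagger$ of $\g_0$ commutes with $X$ and satisfies $Av\in M\setminus\{0\}$ and $A^2v=0$. So $[Av]=\lim_{t\to\infty}[e^{tA}v]$ lies in $K$.

It follows that $K$ contains a closed orbit in $\PP(M)$ of ${\rm SO}(M)$, ${\rm Sp}(M)$ or ${\rm GL}(M)$, according to the case. The only closed orbit is $\Sigma$, except at a fork, where the closed orbits are $\{x_+\}$ and $\{x_-\}$.
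\end{proof}

By induction, $B_X(w)$ is nonempty if and only if the special slicing is complete. This is the first assertion of Theorem \ref{B}. We then say that $X$, or its diagram, \emph{supports} $w$. Note that $D$ supports $w$ as soon as some move of parity $\eps$, special or not, leads to a diagram supporting $w'$.

\subsection{Ranks}

Let $r_\delta(l)$ be the rank of $X^l$ on $V_\delta$, for $l\geq0$. Call a pair of boxes at distance $l$ in a line a \emph{segment} of length $l$. Then $r_\delta(l)$ counts the segments of length $l$ whose first box has parity $\delta$. By duality $r_0(l)=r_1(l)$ for odd $l$.

\begin{leme}\label{ranks}
The special move of parity $\eps$ is defined if and only if $r_{1-\eps}(2)\le\dim V_\eps-2$. The ranks of $D'$ are then
$$\begin{array}{ll}
r'_\eps(l)=\max\big(r_\eps(l)-2,\ r_{1-\eps}(l+2)\big),\quad r'_{1-\eps}(l)=r_{1-\eps}(l)&\text{for $l$ even},\\[1mm]
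r'_0(l)=r'_1(l)=\max\big(r_{1-\eps}(l)-1,\ r_{1-\eps}(l+1)\big)&\text{for $l$ odd}.
\end{array}$$
\end{leme}

\begin{proof}
A move destroys the segments ending at the deleted foot or starting at the deleted head. Both boxes have parity $\eps$. Let $k$ be the maximal length of a line of parity $\eps$, with $k=0$ if there is none.

For odd $l$, the difference $r_{1-\eps}(l)-r_{1-\eps}(l+1)$ is the number of lines of parity $\eps$ and length $>l$. The special move lowers $r_{1-\eps}(l)$ by one if this number is nonzero, and leaves it unchanged otherwise.

For even $l$, the difference $r_\eps(l)-r_{1-\eps}(l+2)$ counts the segments of length $l$ whose boxes have parity $\eps$ and include a head or a foot. This number is $0$ if $k\le l$. It is $1$ if $k=l+1$ and only one line of parity $\eps$ has length $k$. It is at least $2$ otherwise. The special move destroys respectively $0$, $1$ and $2$ of these segments. For $l=0$, the move is defined exactly in the third case.
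\end{proof}

An upper bound on a maximum is a pair of upper bounds. So, by induction on the word, the condition of supporting $w$ is a system of upper bounds on the individual ranks $r_\delta(l)$. Let $R_\delta(l)$ be the largest value of $r_\delta(l)$ among the diagrams of the given size which support $w$, assuming there is one. Then
\begin{equation}\label{support}
D\text{ supports }w\iff r_\delta(l)\le R_\delta(l)\ \text{ for all }\delta\text{ and }l.
\end{equation}
Put $\rho_j=r_j(2j)$ and $R_j=R_j(2j)$ for $j\geq0$. If $D$ supports $w$, we call $j$ \emph{tight} for $D$ when $\rho_j(D)=R_j$. The index $0$ and all large indices are tight. Tightness for $D'$, and the bounds $R'_j$, always refer to $w'$.

Counting segments gives the following, for $c\ge1$.
\begin{itemize}
\item[(R1)] Replacing $H_c$ by $I_c+I_{c-1}$ raises $\rho_c$ by one and changes no other rank.
\item[(R2)] Replacing $J_c$ by $I_{c+1}+I_{c-1}$ raises $\rho_c$, $\rho_{c+1}$ and $r_0(2c+1)=r_1(2c+1)$ by one and changes no other rank.
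\end{itemize}
By \eqref{support} and (R1), \emph{a fork $2I_c\to H_c$ is splitting if and only if $c$ is tight for $D'$}.

\subsection{Signs}

The form $\beta_j(v,v')=B(X^jv,X^jv')$ on $V_{j\bmod 2}$ is symmetric of rank $\rho_j$. Let $Q_j(X)$ be the associated nondegenerate quadratic space. Let $\ori_j(X)$ be the set of the two vectors of norm $1$ in $\det Q_j(X)$. These sets form a double covering of any subset of $\g_1$ on which $\rho_j$ is constant. Let $\ori_{ij}(X)$ be the set of the two bijections $\ori_i(X)\to\ori_j(X)$.

For a summand $I_c$ of $D$, let $g_c\in G$ be $-1$ on this summand and $1$ on the others. It centralizes $X$. Since $\rho_j(I_c)$ is odd for $j\le c$ and zero for $j>c$,
\begin{equation}\label{refl}
g_c\text{ acts nontrivially on }\ori_j(X)\iff j\le c.
\end{equation}

\begin{defi}
A \emph{sign} of type $(i,j)$ for $w$ is a continuous $G$-equivariant rule assigning an element of $\ori_{ij}(Y)$ to every pair $(Y,F)$ such that $F\in B_Y(w)$ and $i,j$ are tight for $Y$.
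\end{defi}

A sign is thus locally constant on each $B_Y(w)$ where it is defined. Fix a diagram $D$ supporting $w$, with special move $D\to D'$. For $j$ tight for $D'$, put
$$\phi(j)=\begin{cases}j+1&\text{if }j\equiv\eps\text{ and }\rho_j(D)\le\rho_{j+1}(D)+1,\\ j&\text{otherwise.}\end{cases}$$
By the proof of Lemma \ref{ranks}, the first case occurs exactly when $j\equiv\eps$ and either all lines of parity $\eps$ have length $<2j+1$, or the special move is $I_j\to I_{j-1}$.

\begin{leme}\label{transfer}
Let $j$ be tight for $D'$. Then $\phi(j)$ is tight for $D$. If $F\in B_Y(w)$ and $\phi(j)$ is tight for $Y$, then $j$ is tight for $Y'=Y_{F_1}$, and there is a bijection $\ori_{\phi(j)}(Y)\simeq\ori_j(Y')$ depending continuously and equivariantly on $(Y,F_1)$.

If $j\equiv\eps$ and $\rho_j(D)=\rho_{j+1}(D)+2$, all this also holds with $j+1$ in place of $\phi(j)$.
\end{leme}

\begin{proof}
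For any $F\in B_Y(w)$, the form $\beta_j$ of $Y'$ is induced by the restriction to $F_1^\perp$ of the form $\beta_j$ of $Y$. If $j\not\equiv\eps$, this gives $Q_j(Y')=Q_j(Y)$ and the lemma follows. Let $j\equiv\eps$. We are restricting to a hyperplane, so
\begin{equation}\label{b1}
\rho_j(Y)\le\rho_j(Y')+2\le R'_j+2.
\end{equation}
Since $\beta_{j+1}(v,v')=\beta_j(Y'v,Y'v')$ for $Y'$, we also have
\begin{equation}\label{b2}
\rho_{j+1}(Y)=\rho_{j+1}(Y')\le\rho_j(Y')\le R'_j.
\end{equation}
By Lemma \ref{ranks}, $R'_j=\rho_j(D')=\max(\rho_j(D)-2,\rho_{j+1}(D))$.

If $\rho_j(D)\ge\rho_{j+1}(D)+2$, then $D$ attains the bound \eqref{b1}. So $j$ is tight for $D$, and both inequalities in \eqref{b1} are equalities whenever $j$ is tight for $Y$. The rank then drops by two, which means that $Q_j(Y')=\lambda^\perp/\lambda$ for an isotropic line $\lambda\subset Q_j(Y)$. The canonical isomorphism $\det Q_j(Y)\simeq\det(\lambda^\perp/\lambda)$, rescaled by a fixed constant to be an isometry, gives the bijection.

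If $\rho_j(D)\le\rho_{j+1}(D)+2$, then $D$ attains the bound \eqref{b2}. So $j+1$ is tight for $D$, and \eqref{b2} consists of equalities whenever $j+1$ is tight for $Y$. The map $Y'$ then induces an isometry from $Q_{j+1}(Y)=Q_{j+1}(Y')$ onto $Q_j(Y')$.
\end{proof}

The lemma provides two constructions of signs.

First, let $i,j$ be tight for $D'$. A sign of type $(i,j)$ for $w'$ \emph{lifts} to a sign of type $(\phi(i),\phi(j))$ for $w$. On each fiber of $p$, the lift coincides with the original sign up to a bijection of the targets.

Second, at a splitting fork $2I_c\to H_c$, the index $c$ is tight for $D'$ and $\rho_c(D)=\rho_{c+1}(D)+2$. The composite $\ori_c(Y)\simeq\ori_c(Y')\simeq\ori_{c+1}(Y)$ is then a \emph{new sign} of type $(c,c+1)$, which depends only on $(Y,F_1)$. For $X$ with diagram $D$, the element $g_c$ exchanges $x_+$ and $x_-$. By \eqref{refl}, the new sign therefore takes one value on $p^{-1}(x_+)$ and the other value on $p^{-1}(x_-)$.

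\subsection{Switches}

To connect $p^{-1}(x_+)$ to $p^{-1}(x_-)$ at a nonsplitting fork, we will need all combinations of signs to occur over the alternative. The following notion ensures this.

\begin{defi}
Let $D$ support $w$. A \emph{switch} of $D$ of \emph{index} $c$ is the replacement of a summand of $D$ by one of the rules
$$I_c\rightsquigarrow I_c\quad(c\geq0),\qquad H_c\rightsquigarrow I_c+I_{c-1}\quad(c\geq1),\qquad J_c\rightsquigarrow I_{c+1}+I_{c-1}\quad(c\geq1),$$
provided that the result supports $w$.

Let $s_1,\dots,s_N$ be signs of types $(i_a,j_a)$, with all $i_a,j_a$ tight for $D$. The \emph{vector} of a switch of index $c$ is the element of $(\Z/2)^N$ whose $a$-th coordinate is $1$ when exactly one of $i_a,j_a$ is $\le c$. The signs are \emph{independent} for $D$ if the vectors of the switches of $D$ span $(\Z/2)^N$.
\end{defi}

By (R1), $c$ is not tight if $H_c$ carries a switch. By (R2), neither $c$ nor $c+1$ is tight if $J_c$ carries a switch. Performing a switch keeps tight indices tight.

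\begin{leme}\label{surj}
Let $s_1,\dots,s_N$ be independent for $D$, and let $Y$ have the diagram obtained from $D$ by performing one switch. Then $(s_a):B_Y(w)\to\prod_a\ori_{i_aj_a}(Y)$ is onto.
\end{leme}

\begin{proof}
The tight indices of $D$ cut $\mathbb N$ into intervals $[j,j')$. Switches with indices in the same interval have the same vector. Choose one switch in each interval that contains one, and include the given switch among them. The chosen switches involve different summands and, by (R1) and (R2), raise different ranks. By \eqref{support}, performing all of them gives a diagram $\hat D$ which supports $w$. Let $\hat Y$ have this diagram.

Each chosen switch gives a summand $I_c$ or $I_{c+1}$ of $\hat D$ whose subscript lies in the interval of the switch. By \eqref{refl}, the corresponding element $g_c$ or $g_{c+1}$ acts on $\prod_a\ori_{i_aj_a}(\hat Y)$ by the vector of the switch. So the centralizer of $\hat Y$ is transitive on this product, and the lemma holds for $\hat Y$.

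Next, $Y$ lies in the closure of the orbit of $\hat Y$. Indeed, in $2I_c$, letting $x\in\PP(M)$ tend to $x_+$ degenerates $I_c+I_{c-1}$ to $H_c$. Along such a degeneration of $I_{c+1}+I_c$ to $H_{c+1}$, with $c\geq1$, the part of parity $c$ of the kernel is a continuously varying isotropic line $x$. Passing to $x^\perp/x$ degenerates $I_{c+1}+I_{c-1}$ to $J_c$.

Let $U\subset\cN_1$ be the set of elements which support $w$ and for which all $i_a,j_a$ are tight. Let $\tilde U\to U$ be the covering with fibers $\prod_a\ori_{i_aj_a}$. The signs map the space of pairs $(Y_1,F)$, with $Y_1\in U$ and $F\in B_{Y_1}(w)$, continuously to $\tilde U$. This space is proper over $U$, so the image is closed. The image contains the full preimage of the orbit of $\hat Y$, and hence the full preimage of $Y$.
\end{proof}

\begin{leme}\label{lift}
Let $D$ support $w$, with special move $D\to D'$. For each switch of $D'$, of index $c'$, there is a switch of $D$, of some index $c$, such that
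$$j\le c'\iff\phi(j)\le c\qquad\text{for all $j$ tight for $D'$}.$$
If the move is of kind {\rm(b)}, then $c=c'$. In particular, the lifts of signs independent for $D'$ are independent for $D$.
\end{leme}

\begin{proof}
Write $D=E+W$ and $D'=E+W'$, where $W\to W'$ is the move. We will always have $c\in\{c',c'+1\}$. Since $\phi(j)\in\{j,j+1\}$, the equivalence then needs checking only for $j=c$.

Suppose that the switch is carried by a summand of $E$. The same replacement is a switch of $D$, since the move $W\to W'$ can still be applied afterwards. Here $c=c'$. If $c$ is tight for $D'$, the summand is $I_c$. As $E$ contains $I_c$, the description of $\phi$ gives $\phi(c)=c$, as required.

Otherwise the switch is carried by a summand of $W'$. We then use the switch of index $c$ carried by $I_c$, $J_c$ or $H_c$ in $W$. It is a switch because a move of parity $\eps$ takes the switched $D$ to the switched $D'$, as the third column shows.
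$$\begin{array}{l|c|l|l}
\text{move}&c'&\text{move after switching}&\text{case }j=c\\ \hline
\text{(a) }I_c\to I_{c-1}&c-1&I_c\to I_{c-1}&\phi(c)=c+1\text{ if $c$ is tight}\\
\text{(b) }2I_c\to H_c&c&2I_c\to I_c+I_{c-1}&c\text{ is not tight for }D'\\
\text{(c) }J_c\to H_c&c&I_{c+1}+I_{c-1}\to I_c+I_{c-1}&c\text{ is not tight for }D'\\
\text{(d) }H_c\to2I_{c-1}&c-1&I_c+I_{c-1}\to2I_{c-1}&\phi(c)=c+1\text{ if $c$ is tight}\\
\text{(e) }H_c\to J_{c-1}&c-1&I_c+I_{c-1}\to I_c+I_{c-2}&c\text{ is not tight for }D'
\end{array}$$
The last column gives the equivalence in each case.
\end{proof}

\subsection{Counting the components}

The following statement finishes the proof of Theorem \ref{B}.

\begin{theo}
Let $X$ support $w$, and let $N$ be the number of splitting forks in the special slicing of its diagram $D$. There are $N$ signs, independent for $D$, such that the map $s=(s_a):B_X(w)\to\prod_a\ori_{i_aj_a}(X)$ is onto and has connected fibers.
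\end{theo}

\begin{proof}
We argue by induction on the length of $w$. For the empty word, $B_X(w)$ is a point and $N=0$. In general, take the signs given by the induction hypothesis for $D'$, and let $s$ be the family of their lifts. It is independent for $D$ by Lemma \ref{lift}. For each $x\in\Sigma$, the restriction of $s$ to $p^{-1}(x)$ is onto and has connected fibers. Recall also that $s$ is locally constant on $B_X(w)$.

\smallskip
\emph{The first move is not a fork.} Fix $x\in\Sigma$. By Lemma \ref{meet}, every connected component of a fiber $s^{-1}(\sigma)$ meets the connected set $s^{-1}(\sigma)\cap p^{-1}(x)$. So $s^{-1}(\sigma)$ is connected.

\smallskip
\emph{The first move is a nonsplitting fork $2I_c\to H_c$.} By Lemma \ref{meet}, every connected component of $s^{-1}(\sigma)$ meets one of the two connected sets $s^{-1}(\sigma)\cap p^{-1}(x_\pm)$. Take $x\in\PP(M)\setminus\{x_\pm\}$. The diagram of $X_x$ is the alternative, which is obtained from $D'$ by the switch $H_c\rightsquigarrow I_c+I_{c-1}$. By Lemma \ref{surj}, there is $F\in p^{-1}(x)$ with $s(F)=\sigma$. The closure of the ${\rm SO}(M)$-orbit of $F$ is connected and maps onto $\PP(M)$. It therefore lies in $s^{-1}(\sigma)$ and meets both $p^{-1}(x_+)$ and $p^{-1}(x_-)$. So $s^{-1}(\sigma)$ is connected.

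\smallskip
\emph{The first move is a splitting fork $2I_c\to H_c$.} Add the new sign $s_0$ to the family. It is constant on each $p^{-1}(x_\pm)$, with different values on the two. So the restriction of $(s_0,s)$ to $p^{-1}(x_+)\cup p^{-1}(x_-)$ is onto with connected fibers. By Lemma \ref{meet}, the same holds on $B_X(w)$.

It remains to check independence. The diagram $D'$ has no switch of index $c$, because $c$ is tight for it and it contains no $I_c$. So the switches of $D$ given by Lemma \ref{lift} have index different from $c$. Their vectors have coordinate $0$ on $s_0$ and span all the other coordinates. The switch $I_c\rightsquigarrow I_c$ has coordinate $1$ on $s_0$.
\end{proof}

\begin{exem}\label{unbounded}
Put $D_a=2I_0+2I_1+2I_3+\dots+2I_{2a-1}$, with $D_0=2I_0$. Define words by $w_0=0$ and $w_a=0\,1^{2a}\,0^{2a-2}\,w_{a-1}$. Along $w_a$, the special slicing of $D_a$ begins with the splitting fork $2I_0\to0$. The letters $1^{2a}$ then lead to $2I_0+2I_2+\dots+2I_{2a-2}$, and the letters $0^{2a-2}$ lead to $D_{a-1}$. So $B_X(w_a)$ has at least $2^{a+1}$ connected components. The word $w_a$ has maximal length, so it is the type of a Borel subalgebra.
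\end{exem}

\section{Fibers of the resolutions}

Define the word
$$w(m,n)=\begin{cases}(01)^n&\text{if }m>2n,\\ (10)^k&\text{if }m=2k\le2n,\\ (10)^k1&\text{if }m=2k+1<2n.\end{cases}$$
The fiber over $X$ of the resolution $\pi$ of \cite{GL,Mo} is $B_X(w(m,n))$ in the first and third cases. In the second case it is the intersection of $B_X(w(m,n))$ with a fixed connected component of $\cF$. (For $m=2n+2$, the flags of \cite{Mo} also contain a maximal isotropic subspace of $V_0$ from a fixed family, but this subspace is determined by the rest of the flag.) Removing the first two letters of $w(m,n)$ gives $w(m-2,n-1)$.

\begin{proof}[Proof of Theorem \ref{C}]
We show by induction that every diagram supports $w(m,n)$, and we locate the splitting forks. The cases $m=0$ and $n=0$ are trivial. We use two facts. First, the number of even lines minus the number of odd lines is $m-2n$. Second:

\smallskip
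$(*)$ \emph{If a special move of parity $1$ leaves no even line of length $\ge2$, then all remaining lines have length $1$.}

\smallskip\noindent
Indeed, such a move is $J_0\to0$, $H_1\to2I_0$ or $I_1\to I_0$. So no odd line of length $\geq3$ remains, and an odd line of length $2$ would come with an even one.

\smallskip
\emph{Case $m>2n$.} By induction, the diagram reached after a first move supports the rest of the word as soon as it has an odd line. If $D$ has an even line of length $\ge2$, the special move creates an odd line. Otherwise $D$ already has an odd line, hence at least two copies of $I_0$, and the special move is again defined. So $D$ supports $w(m,n)$.

A fork with $c\ge1$ is never splitting. For parity $1$ this is the induction hypothesis, and for parity $0$ the alternative contains the odd line $I_{c-1}$. A fork with $c=0$ requires exactly two even lines, both of length $1$. This forces $m=2n+1$ and $D=2I_0+I_{2n-1}$, which is the diagram of $\cO_1$. By $(*)$, a diagram of this shape cannot occur after a special move of parity $1$. Hence $N=1$ if $m=2n+1$ and $X\in\cO_1$, and $N=0$ otherwise.

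\smallskip
\emph{Case $m\le2n$.} If $m=1$, then $D$ is $I_0$ or $I_1$ plus copies of $J_0$. The special move is not a fork and leaves only lines of length $1$.

Let $m\ge2$. There is an odd line, so the first special move is defined. By induction, the diagram reached after a first move supports the rest of the word as soon as its special move of parity $0$ is defined. By $(*)$, the diagram $D'$ contains an even line of length $\ge2$ or $m$ copies of $I_0$. So $D$ supports $w(m,n)$.

A fork of parity $0$ can be splitting only if $c=0$, and then $m=2$ by $(*)$. The alternative $E+I_c+I_{c-1}$ of a fork of parity $1$ supports the rest of the word unless $c=1$ and $E$ has no even line. In that case $E$ is a sum of copies of $J_0$, and again $m=2$. So splitting forks occur only once the even part has dimension $2$. In particular $N=0$ for odd $m$.

For $m=2$ the diagram is, up to copies of $J_0$, one of $2I_1$, $I_1+I_0$, $H_1$ and $2I_0$. Along $10$, the first of these has a splitting fork at the first move only, and the other three have one at the second move only. Hence $N=1$ for even $m$. The element $g_c$ at this fork has determinant $-1$ on the even part, so it exchanges the two families of maximal isotropic subspaces. Thus $B_X(w(m,n))$ meets both connected components of $\cF$, and each of them contains exactly one of its two connected components.

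\smallskip
Theorem \ref{B} now gives the assertion on connectedness, and Theorem \ref{A} gives simple connectedness. Finally, by Zariski's main theorem, the points over $X$ in the normalization of $\cN_1$ correspond to the connected components of $\pi^{-1}(X)$.
\end{proof}

\end{document}
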